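# Existence for porous media flow with rate-independent hysteresis and saturation-dependent permeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Richards equation and the two-phase flow system when the saturation depends on the capillary pressure through a rate-independent hysteresis operator and the permeabilities depend on the saturation. Previous existence results need a regularization of the constitutive laws or, for the Richards equation, a special class of Preisach operators and well-prepared data. We prove global existence in every dimension for general continuous Preisach operators, including the play-type model, with gravity, measurable heterogeneities and rough initial states. The hysteresis relation holds at almost every point of the medium. Compactness of the saturation is obtained by comparing the memories at two different points through a pointwise sign test.

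## 1. Introduction

The subject of this paper is the problem

$$\partial_t s-\operatorname{div}\big(A_1(x,s)\nabla p_1\big)=0,\qquad -\partial_t s-\operatorname{div}\big(A_2(x,s)\nabla p_2\big)=0, \tag{1.1}$$

$$s=\mathcal P[u],\qquad u=p_1-p_2, \tag{1.2}$$

$$p_i=g_i\ \text{ on }\Gamma_D,\qquad A_i(x,s)\nabla p_i\cdot\nu=0\ \text{ on }\partial\Omega\setminus\Gamma_D, \tag{1.3}$$

posed in a bounded domain $\Omega\subset\mathbb R^n$ and a time interval $(0,T)$. Here $\mathcal P$ is a hysteresis operator with a given initial state. Setting $p_2=0$ and dropping the second equation in (1.1) gives the *Richards equation*, which we treat at the same time.

The system describes two immiscible fluids in a porous medium. The unknown $s$ is the content of the wetting fluid, and $p_1,p_2$ are the pressures augmented by the gravitational potentials. In the Preisach model, a pore is a *relay* $\rho=(\alpha,\beta)$ with $\alpha\le\beta$. It fills ($\chi=1$) when $u$ exceeds $\beta$, empties ($\chi=0$) when $u$ falls below $\alpha$, and keeps its state otherwise. Then (1.2) means

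$$s(x,t)=\int\chi(x,t,\rho)\,d\mu_x(\rho). \tag{1.4}$$

The measure $\mu_x$ is the distribution of pores at $x$. It also absorbs the porosity and the shift of the thresholds caused by gravity. Mass on the diagonal $\alpha=\beta$ gives a reversible part of $s$. The image of Lebesgue measure under $\sigma\mapsto(p_c(\sigma)-\gamma,\,p_c(\sigma)+\gamma)$, with $p_c$ strictly increasing on $(0,1)$, gives the play-type law of [4],

$$u\in p_c(s)+\gamma\operatorname{sign}(\partial_ts)+\tau\,\partial_ts, \tag{1.5}$$

in the rate-independent case $\tau=0$.

Without hysteresis, existence goes back to Alt and Luckhaus [1]. With hysteresis, the Kirchhoff transformation is lost. The usual test by $\partial_tu$ (see [19]) fails as well, since the permeability varies in time. There remains a bound for $\nabla u$ in $L^2$. By itself this does not give compactness of $s$, because $s(x,t)$ depends on the past extrema of $u(x,\cdot)$, however briefly they were attained.

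Bagagiolo and Visintin [2, 3] formulated the problem for the Richards equation and solved regularized versions of it. For (1.5) with saturation-dependent permeabilities, existence is known when $\tau>0$, both for the Richards equation [15] and for two-phase flow [14]; see the survey [18]. The closest result is due to Gavioli and Krejčí [9, 10]. They solve the Richards equation without regularization for convexifiable Preisach operators with positive density, starting from a regular pressure that is compatible with the initial memory. As far as we know, existence has remained open for the play-type model with $\tau=0$, for general Preisach operators, and for the two-phase system with rate-independent hysteresis. We prove it in all these cases.

Our starting point is an idea that Colli, Gilardi, Krejčí and Sprekels [7, Section 4] used for a phase field system with no diffusion in the order parameter. They treat the internal variable as the solution of a scalar inclusion at each point. Testing by a sign gives an $L^1$ comparison that needs no spatial regularity, and this is combined with the diffusion equation integrated in time. For rate-independent operators, the sign test goes back to Hilpert [13].

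In [7] this device compares two solutions and gives uniqueness. We use it to compare *two points of one solution*, and it gives compactness. The test is performed at $x$ and at $y$ with two separated levels, and the resulting inequalities are combined in a product. The fluxes then enter only where $|u(x)-u(y)|>\delta$. By an estimate of Nguyen [17], such pairs are rare enough to allow the singular weight $|x-y|^{-n}$. Weights of this kind were used for continuity equations in [5], and product functionals for conservation laws in [11]. We also use time averaging in the spirit of Landes [16] and the decomposition argument of [8].

We do not prove uniqueness, nor the integrability of $\partial_tu$ obtained in [9]. For two-phase flow, the permeabilities are assumed uniformly positive. For the Richards equation, they may vanish at $s=0$ (Remark 2.4).

Section 2 contains the hypotheses, the theorems and two tools. Section 3 proves existence as the limit of a time discretization. Section 4 studies the hysteresis relation satisfied by the limit and proves continuity and boundedness results.

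## 2. Assumptions and results

Let $\Omega$ be a bounded connected Lipschitz domain, and let $\Gamma_D\subset\partial\Omega$ be closed, with positive surface measure. We set

$$Q:=\Omega\times(0,T),\qquad V:=\{v\in H^1(\Omega):\ v=0\text{ on }\Gamma_D\}.$$

Denoting by $\Pi$ the orthogonal projection of $L^2(\Omega)^n$ onto $\nabla V$, we assume that

$$\Pi\text{ is bounded in }L^q(\Omega)^n\text{ for some }q>2. \tag{2.1}$$

By [12], this holds if $\Gamma_D=\partial\Omega$ and, more generally, if the partition of the boundary is regular in the sense of Gröger.

For two-phase flow we put $\mathbf V:=V\times V$. For the Richards equation we put $\mathbf V:=V\times\{0\}$ and $g_2=0$. For pairs we write $[v]:=v_1-v_2$ and $A\nabla p\cdot\nabla v:=\sum_iA_i\nabla p_i\cdot\nabla v_i$. The matrices $A_i(x,s)$ are symmetric, measurable in $x$, and uniformly continuous in $s\in[0,1]$, uniformly in $x$. For some $a_0>0$,

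$$a_0|\xi|^2\le A_i(x,s)\xi\cdot\xi\le a_0^{-1}|\xi|^2. \tag{2.2}$$

On $P:=\{(\alpha,\beta)\in\mathbb R^2:\alpha\le\beta\}$ we write $\rho'\prec\rho$ if $\alpha'<\alpha$ and $\beta'<\beta$. The $\mu_x$ are Borel measures on $P$, of mass at most $1$, depending measurably on $x$. We require that

$$\mu_x(\Sigma)=0\quad\text{for every Borel set }\Sigma\text{ containing no pair }\rho'\prec\rho. \tag{2.3}$$

This is the usual type of condition for continuity of a Preisach operator (see [6, 19]). It implies that horizontal and vertical lines are $\mu_x$-null. It holds for absolutely continuous measures, for nonatomic measures on strictly increasing curves (plays and reversible parts), and for superpositions of these. The words "a.e. $(x,\rho)$" refer to $d\mu_x\,dx$.

The data are $g\in H^1(0,T;H^1(\Omega)^2)$, $u_0\in L^1(\Omega)$, and a Borel function $\chi_0:\Omega\times P\to\{0,1\}$ such that, outside a null set,

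$$\chi_0=1\text{ if }u_0>\beta,\qquad\chi_0=0\text{ if }u_0\le\alpha,\qquad \chi_0(x,\rho)\le\chi_0(x,\rho')\text{ if }\rho'\prec\rho. \tag{2.4}$$

We set $s_0:=\int_P\chi_0\,d\mu_x$. For $t\le0$, the functions $u,\chi,s,g$ are always extended by $u_0,\chi_0,s_0,g(0)$.

In the play-type model, the pressure can change while $s$ stays fixed, and its continuity in time is not guaranteed. We therefore state the switching rule for measurable inputs.

**Definition 2.1.** Fix $x$ and a measurable input $u:(0,T)\to\mathbb R$. A function $\chi:(0,T)\to\{0,1\}$ is a *response* of the relay $\rho$ to $u$ if the following conditions hold.

* **(R1)** For a.a. $t$, $\chi(t)=1$ if $u(t)>\beta$, and $\chi(t)=0$ if $u(t)<\alpha$.
* **(R2)** If $\alpha<\beta$, then $\chi$ has a representative with finitely many jumps. At an upward jump $t_*\in[0,T)$ one has $\operatorname{ess\,lim\,sup}_{t\uparrow t_*}u=\beta$. At a downward jump one has $\operatorname{ess\,lim\,inf}_{t\uparrow t_*}u=\alpha$.

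Our main theorem is the following.

**Theorem 2.2.** *Under the above assumptions, there exist $p\in g+L^2(0,T;\mathbf V)$ and a measurable $\chi:Q\times P\to\{0,1\}$ with the following properties. The function $s$ in (1.4) belongs to $H^1(0,T;V^*)$, satisfies $s(0)=s_0$, and*

$$\langle\partial_ts,[v]\rangle+\int_\Omega A(x,s)\nabla p\cdot\nabla v=0\quad\text{for all }v\in\mathbf V,\text{ a.e. in }(0,T). \tag{2.5}$$

*For a.e. $(x,\rho)$, the function $\chi(x,\cdot,\rho)$ is a response of $\rho$ to $u(x,\cdot)$, where $u=[p]$.*

The next result shows that this is the expected meaning of (1.2), and it gives further information on the pressure.

**Theorem 2.3.** *Let the assumptions of Theorem 2.2 hold.*

1. *For fixed $x$ and a fixed input, $\mu_x$-a.e. relay has at most one response, up to null sets of times. If the input is continuous and starts from $u_0(x)$, this is the classical relay output.*
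2. *Let $r_1<r_2$. Suppose that, for a.e. $x$, $\mu_x\{a<\alpha<\beta<b\}>0$ whenever $r_1<a<b<r_2$. Then, for every solution and a.e. $x$, the function $\max\{r_1,\min\{u(x,\cdot),r_2\}\}$ has a continuous representative on $(-\infty,T)$.*
3. *For the Richards equation, suppose that $u_0$ and $g_1$ take values in $[u_*,u^*]$. Then so does the pressure $u$ constructed in Theorem 2.2, and $s\ge\mu_x\{\beta<u_*\}$ a.e. in $Q$.*

**Remark 2.4.** In the setting of part 3, assume that $\mu_x\{\beta<u_*\}\ge s_*>0$. Then (2.2) is needed only for $s\ge s_*$, as one sees by solving the problem with $A_1(x,\max\{s,s_*\})$.

We close the section with two tools. The first is essentially contained in [17]. For $\delta>0$, set

$$\mathcal N_\delta v(x):=\int_{\{y\in\Omega:\,|v(x)-v(y)|>\delta\}}\frac{dy}{|x-y|^{n+1}}.$$

**Lemma 2.5.** *There is $C=C(\Omega)$ such that $\|\mathcal N_\delta v\|_{L^2(\Omega)}\le C\delta^{-1}\|v\|_{H^1(\Omega)}$.*

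*Proof.* Extend $v$ to $H^1(\mathbb R^n)$. For a unit vector $e$, let $H_e$ be the one-dimensional maximal function of $|\nabla v|$ in the direction $e$. Then $|v(x+re)-v(x)|\le rH_e(x)$ for a.a. $(x,r,e)$. In polar coordinates,

$$\mathcal N_\delta v(x)\le\int_{S^{n-1}}\int_{\delta/H_e(x)}^\infty\frac{dr}{r^2}\,de=\frac1\delta\int_{S^{n-1}}H_e(x)\,de.$$

The Minkowski and Hardy–Littlewood inequalities give the claim. ∎

We call a sequence *2-equi-integrable* if its squared moduli are equi-integrable on $Q$. The next lemma adapts the decomposition in [8].

**Lemma 2.6.** *Let $w_h$ be bounded in $L^2(0,T;\mathbf V)$. Along a subsequence, $w_h=z_h+r_h$ with both terms bounded in this space, $\nabla z_h$ 2-equi-integrable, and $\nabla r_h\to0$ in measure. If $w_h$ is a step function of time, so is $z_h$, on the same intervals.*

*Proof.* Put $f_h=\nabla w_h$. Along a subsequence, $\sigma(\lambda):=\lim_h\int_{\{|f_h|\le\lambda\}}|f_h|^2$ exists for each $\lambda\in\mathbb N$. Choose $\lambda_h\to\infty$ so slowly that $\int_{\{|f_h|\le\lambda_h\}}|f_h|^2\to\sup\sigma$. Then $\tilde f_h:=f_h1_{\{|f_h|\le\lambda_h\}}$ is 2-equi-integrable, and $f_h-\tilde f_h\to0$ in $L^{q'}(Q)$.

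Define $z_h$ by $\nabla z_h=\Pi\tilde f_h$, componentwise. Each $\tilde f_h$ is the sum of a uniformly bounded function and one that is uniformly small in $L^2$. Hence $\nabla z_h$ is 2-equi-integrable by (2.1). Since $\Pi$ is self-adjoint, it is bounded in $L^{q'}$, and so $\nabla r_h=\Pi(f_h-\tilde f_h)\to0$ in $L^{q'}(Q)$. ∎

Below, $c$ stands for constants depending on the data. Subscripts indicate further dependencies.

## 3. The asymptotic analysis

This section contains the proof of Theorem 2.2. Subsequences are not relabelled.

**The discrete problem.** Let $h=T/N$, where $N$ is a power of $2$. We write $g^j:=g(jh)$ and $\Delta f^j:=f^j-f^{j-1}$, and we set $(u^j,\chi^j,s^j):=(u_0,\chi_0,s_0)$ for $j\le0$. For $j=1,\dots,N$ we seek $p^j=g^j+w^j$, with $w^j\in\mathbf V$, such that

$$u^j=[p^j],\qquad\chi^j=\begin{cases}1&\text{if }u^j>\beta,\\0&\text{if }u^j\le\alpha,\\\chi^{j-1}&\text{otherwise,}\end{cases}\qquad s^j=\int_P\chi^j\,d\mu_x, \tag{3.1}$$

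$$\int_\Omega\Delta s^j\,[v]+h\int_\Omega J^j\cdot\nabla v=0\quad\forall v\in\mathbf V,\qquad J^j:=A(x,s^{j-1})\nabla p^j. \tag{3.2}$$

By (2.3), $s^j(x)$ is a bounded, continuous, nondecreasing function of $u^j(x)$. Thus (3.2) is an equation for a continuous, strongly monotone operator on $\mathbf V$, and it has exactly one solution. For all $j\le N$,

$$\chi^j=1\ \Rightarrow\ u^j>\alpha,\qquad\qquad\chi^j=0\ \Rightarrow\ u^j\le\beta. \tag{3.3}$$

We denote by $f_h$ the function equal to $f^j$ on $((j-1)h,jh]$, and we set $A_h(t):=A(\cdot,s_h(t-h))$. Since $0\le s^j\le1$, summation by parts gives

$$\Big|\sum_{j=i+1}^l\Delta s^j(f^j-f^i)\Big|=\Big|\sum_{j=i+1}^l(s^l-s^{j-1})\Delta f^j\Big|\le\sum_{j=i+1}^l|\Delta f^j|. \tag{3.4}$$

The following lemma concerns one relay at one point, and it takes the place of [7, Lemma 4.1]. Put

$$d(r,\chi,\chi'):=(\beta-r)^+(\chi'-\chi)^++(r-\alpha)^+(\chi'-\chi)^-.$$

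**Lemma 3.1.** *For every nondecreasing function $\theta$,*

$$\theta(u^j)\Delta\chi^j\ge\theta(\beta)(\Delta\chi^j)^+-\theta(\alpha)(\Delta\chi^j)^-. \tag{3.5}$$

*If $i<l\le N$ and the relay switches $\kappa$ times in the steps $i+1,\dots,l$, then*

$$\sum_{j=i+1}^l(u^j-u^i)\Delta\chi^j\ge(\beta-\alpha)\Big\lfloor\frac\kappa2\Big\rfloor+d(u^i,\chi^i,\chi^l)+\sum_{j=i+1}^l(\alpha-u^j)(\Delta\chi^j)^-, \tag{3.6}$$

*and all terms on the right are nonnegative.*

*Proof.* An upward switch requires $u^j>\beta$, and a downward one requires $u^j\le\alpha$. This proves (3.5) and the last assertion.

In (3.6), an upward switch contributes at least $\beta-u^i$. A downward one contributes $(u^i-\alpha)+(\alpha-u^j)$. Switches alternate, so each consecutive pair gives at least $\beta-\alpha$ besides the term $\alpha-u^j$. If $\kappa$ is odd, the unpaired switch has the sign of $\chi^l-\chi^i$, and by (3.3) it gives $d(u^i,\chi^i,\chi^l)$. ∎

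**First a priori estimate.** We take $v=w^j$ in (3.2) and sum over $j$:

$$\sum_j\int_\Omega\Delta s^j(u^j-u_0)+\int_QJ_h\cdot\nabla w_h=\sum_j\int_\Omega\Delta s^j([g^j]-u_0).$$

The right-hand side is bounded, by (3.4). Let $\kappa_h(x,\rho)$ be the total number of switches. From (3.6), (2.2) and the Poincaré inequality we get

$$\|p_h\|^2_{L^2(0,T;H^1)}+\int_\Omega\int_P\Big((\beta-\alpha)\Big\lfloor\frac{\kappa_h}2\Big\rfloor+\sum_j(\alpha-u^j)(\Delta\chi^j)^-\Big)d\mu_x\,dx\le c. \tag{3.7}$$

By (3.2), the piecewise linear interpolant of $(s^j)$ is bounded in $H^1(0,T;V^*)\cap L^\infty(Q)$. Its distance from $s_h$ in $V^*$ is at most $c\sqrt h$. Hence, along a subsequence,

$$w_h\rightharpoonup w\text{ in }L^2(0,T;\mathbf V),\qquad\chi_h\overset*\rightharpoonup\chi\text{ in }L^\infty,\qquad\sup_{[0,T]}\|s_h-s\|_{V^*}\to0. \tag{3.8}$$

Here $0\le\chi\le1$, (1.4) holds, $s\in H^1(0,T;V^*)$, and $s(0)=s_0$. We put $p:=g+w$.

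**Second a priori estimate.** Let $\tau=lh$ and $1\le i\le N-l$. We test (3.2) by $w^j-w^i$, sum over $j=i+1,\dots,i+l$, multiply by $h$, and sum over $i$. The flux terms are at most $c\tau$ by (3.7), and so are the terms containing $g$, by (3.4). Then (3.6) yields

$$\int_0^{T-\tau}\!\!\int_\Omega\int_Pd\big(u_h(t),\chi_h(t),\chi_h(t+\tau)\big)\,d\mu_x\,dx\,dt\le c\tau.$$

By (3.3), the integrand is at least $\delta|\chi_h(t+\tau)-\chi_h(t)|$ unless $u_h(t)$ is within $\delta$ of $\alpha$ or $\beta$. Set

$$\gamma_\delta(x):=\sup_{r\in\mathbb R}\mu_x\{|\alpha-r|<\delta\text{ or }|\beta-r|<\delta\}.$$

Since $\chi_h$ is a step function, we obtain for all $\tau\in(0,T)$

$$\int_0^{T-\tau}\!\!\int_\Omega\int_P|\chi_h(t+\tau)-\chi_h(t)|\,d\mu_x\,dx\,dt\le c\,\frac{\tau+h}\delta+T\int_\Omega\gamma_\delta. \tag{3.9}$$

The marginals of $\mu_x$ have no atoms, so $\int_\Omega\gamma_\delta\to0$ as $\delta\to0$. In particular,

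$$\lim_{\eta\to0}\ \limsup_{h\to0}\ \sup_{0<\tau\le\eta}\int_0^{T-\tau}\!\!\int_\Omega|A_h(t+\tau)-A_h(t)|=0. \tag{3.10}$$

**Third a priori estimate.** From now on $T/\eta$ is a power of $2$, so that $\eta=mh$ with $m\in\mathbb N$ for small $h$. We set

$$Mf(t):=\frac1m\sum_{l=1}^mf(t-lh),\qquad\omega(\eta):=\sup_{0<\tau\le\eta}\|g-g(\cdot-\tau)\|_{H^1(0,T;H^1)},$$

$$\mathcal D_h(\eta):=\frac1\eta\int_{-\eta}^{T-\eta}\!\!\int_\Omega\int_Pd\big(u_h(t),\chi_h(t),\chi_h(t+\eta)\big)\,d\mu_x\,dx\,dt.$$

Note that $\omega(\eta)\to0$ as $\eta\to0$. Let $z_h$ be any step functions on our grids with $z_h\rightharpoonup w$ in $L^2(0,T;\mathbf V)$. Extend them for $t\le0$ by a fixed $z_0\in\mathbf V$, and put $e_0:=u_0-[g(0)+z_0]$. We claim that

$$\limsup_{h\to0}\Big(\int_QJ_h\cdot\nabla(w_h-Mz_h)+\mathcal D_h(\eta)\Big)\le\|e_0\|_{L^1(\Omega)}+c\,\omega(\eta). \tag{3.11}$$

The norm of $e_0$ can be made arbitrarily small by the choice of $z_0$.

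To prove the claim, put $e^j:=u^j-[g^j+z^j]$ and test (3.2) by $w^j-(Mz)^j$. Summation over $j=1,\dots,N$ gives

$$\int_QJ_h\cdot\nabla(w_h-Mz_h)+\sum_j\int_\Omega\Delta s^j(u-Mu)^j=\sum_j\int_\Omega\Delta s^j[g-Mg]^j-\sum_j\int_\Omega\Delta s^j(Me)^j.$$

The second term on the left equals

$$\frac1m\sum_{i=1-m}^{N-1}\ \sum_{j=i+1}^{\min\{i+m,N\}}\int_\Omega\Delta s^j(u^j-u^i),$$

which is at least $\mathcal D_h(\eta)$ by (3.6). The first term on the right is at most $c\,\omega(\eta)$ by (3.4). If we set $s_h=s^N$ for $t>T$, the last sum is

$$\frac1\eta\int_{-\eta}^T\int_\Omega e_h(t)\big(s_h(t+\eta)-s_h(t)\big).$$

The times $t<0$ contribute at most $\|e_0\|_{L^1}$ in modulus. The times $t>0$ contribute $o(1)$, because there $e_h=[w_h-z_h]\rightharpoonup0$ in $L^2(0,T;V)$, while $s_h$ converges uniformly in $V^*$. This proves (3.11).

**Fourth a priori estimate.** We show that, along a subsequence,

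$$\nabla p_h\text{ is 2-equi-integrable.} \tag{3.12}$$

Write $w_h=z_h+r_h$ as in Lemma 2.6, and put $y_h:=z_h+g_h$. Then $z_h\rightharpoonup w$, so (3.11) applies. For fixed $\eta$ and $z_0$, the gradients of $z_h$, $Mz_h$ and $y_h$ are 2-equi-integrable. Their products with $\nabla r_h$ therefore tend to zero in $L^1(Q)$. Since $p_h=y_h+r_h$, it follows that

$$\int_QJ_h\cdot\nabla(w_h-Mz_h)\ge a_0\int_Q|\nabla r_h|^2+\int_QA_h\nabla y_h\cdot\nabla(y_h-My_h)-c\,\omega(\eta)-o(1).$$

By symmetry of $A_h$ we have $2A_h\xi\cdot(\xi-\xi')\ge A_h\xi\cdot\xi-A_h\xi'\cdot\xi'$. Hence, for $0<\tau\le\eta$,

$$2\int_QA_h\nabla y_h\cdot\nabla\big(y_h-y_h(\cdot-\tau)\big)\ge-\int_0^{T-\tau}\!\!\int_\Omega|A_h(t+\tau)-A_h(t)|\,|\nabla y_h|^2-c_{z_0}\eta.$$

By (3.10) and the 2-equi-integrability of $\nabla y_h$, the right-hand side tends to zero, uniformly in $\tau$, as $h\to0$ and then $\eta\to0$. We average over $\tau=h,\dots,mh$ and use (3.11) to get

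$$a_0\limsup_{h\to0}\int_Q|\nabla r_h|^2\le\|e_0\|_{L^1}.$$

Since $z_0$ is arbitrary, $\nabla r_h\to0$ in $L^2(Q)$, and (3.12) follows.

**Fifth a priori estimate.** This is the comparison of two points. Fix $k\in\mathbb R$ and $\delta>0$, and define

$$\theta_+(r):=\min\{1,(r-k-\delta)^+/\delta\},\qquad\theta_-(r):=\min\{1,(k-\delta-r)^+/\delta\}.$$

We introduce four functions of $x$ with values in $[0,1]$:

$$E^j:=\int_P\theta_+(\alpha)\chi^j\,d\mu_x,\qquad D_+^j:=\int_P\big(\theta_+(\beta)-\theta_+(\alpha)\big)(\Delta\chi^j)^+\,d\mu_x,$$

$$F^j:=\int_P\theta_-(\beta)(1-\chi^j)\,d\mu_x,\qquad D_-^j:=\int_P\big(\theta_-(\alpha)-\theta_-(\beta)\big)(\Delta\chi^j)^-\,d\mu_x.$$

By (3.3),

$$E^j\le1_{\{u^j>k+\delta\}},\qquad F^j\le1_{\{u^j<k-\delta\}}. \tag{3.13}$$

Applying (3.5) with $\theta=\theta_+$ and with $\theta=-\theta_-$, we find

$$\Delta E^j+D_+^j\le\theta_+(u^j)\Delta s^j,\qquad\Delta F^j+D_-^j\le-\theta_-(u^j)\Delta s^j.$$

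Let $\psi_\pm\ge0$ be Lipschitz functions with compact support in $\Omega$. The choices $v=(\pm\theta_\pm(u^j)\psi_\pm,0)$ in (3.2) give

$$\int_\Omega(\Delta E^j+D_+^j)\psi_+\le h\int_{\{u^j>k+\delta\}}|J^j|\big(|\nabla\psi_+|+\delta^{-1}|\nabla u^j|\psi_+\big), \tag{3.14}$$

$$\int_\Omega(\Delta F^j+D_-^j)\psi_-\le h\int_{\{u^j<k-\delta\}}|J^j|\big(|\nabla\psi_-|+\delta^{-1}|\nabla u^j|\psi_-\big). \tag{3.15}$$

Fix $\zeta\in C_c^\infty(\Omega;[0,1])$. For $\varepsilon\in(0,1)$, set

$$K_\varepsilon(z):=\frac{(1-|z|)^+}{Z_\varepsilon(|z|+\varepsilon)^n},\qquad L(x,y):=\zeta(x)\zeta(y)K_\varepsilon(x-y),$$

$$B(f,f'):=\int_\Omega\int_\Omega L(x,y)f(x)f'(y)\,dx\,dy,$$

where $Z_\varepsilon$ is chosen so that $\int K_\varepsilon=1$. Then $Z_\varepsilon\to\infty$ as $\varepsilon\to0$. Thus $K_\varepsilon$ is an approximate identity, and $B(f,f')\to\int_\Omega\zeta^2ff'$ for bounded $f,f'$. Moreover,

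$$L+|\nabla L|\le\min\big\{c_\zeta Z_\varepsilon^{-1}|x-y|^{-n-1},\ c_{\zeta,\varepsilon}\big\}. \tag{3.16}$$

We choose

$$\psi_+(x)=\int_\Omega L(x,y)F^j(y)\,dy,\qquad\psi_-(y)=\int_\Omega L(x,y)E^{j-1}(x)\,dx.$$

Both are at most $1$. The left-hand sides of (3.14) and (3.15) then add up to

$$B(E^j,F^j)-B(E^{j-1},F^{j-1})+B(D_+^j,F^j)+B(E^{j-1},D_-^j).$$

To handle the delay in $E^{j-1}$, we write $E^{j-1}\le1_{\{u^j>k\}}+G^j$, where $G^j:=E^{j-1}1_{\{u^j\le k\}}$. Every relay counted in $G^j$ switches down at step $j$ with $\alpha-u^j>\delta$. Hence (3.7) gives $\sum_j\|G^j\|_{L^1}\le c/\delta$. Since $G^j\le1$, it follows that $h\sum_j\|G^j\|_{L^1}^2\le ch/\delta$.

By (3.13) and (3.16), on the domains of integration in (3.14) and (3.15), respectively,

$$\psi_\pm+|\nabla\psi_\pm|\le\Psi^j:=c_\zeta Z_\varepsilon^{-1}\mathcal N_\delta u^j+c_{\zeta,\varepsilon}\|G^j\|_{L^1}.$$

Lemma 2.5 and (3.7) imply that

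$$\limsup_{h\to0}\|\Psi_h\|_{L^2(Q)}\le c_{\zeta,\delta}\,Z_\varepsilon^{-1}. \tag{3.17}$$

Summing over $j$, we obtain for every $l\le N$

$$B(E^l,F^l)+\sum_{j=1}^l\big(B(D_+^j,F^j)+B(E^{j-1},D_-^j)\big)\le R_k(h,\varepsilon), \tag{3.18}$$

where

$$R_k(h,\varepsilon):=B(E^0,F^0)+c_\delta\int_Q\big(|\nabla p_h|\Psi_h+|\nabla p_h|^2\min\{1,\Psi_h\}\big).$$

We have $E^0F^0=0$ by (3.13). Together with (3.12) and (3.17), this gives

$$\lim_{\varepsilon\to0}\ \limsup_{h\to0}R_k(h,\varepsilon)=0. \tag{3.19}$$

**Strong convergence of the memory.** Let $\rho'\prec\rho$. For relatively open neighborhoods $U$ of $\rho$ and $U'$ of $\rho'$ in $P$, set

$$X^j:=\int_U\chi^j\,d\mu_x,\qquad Y^j:=\int_{U'}(1-\chi^j)\,d\mu_x.$$

We claim that, if these neighborhoods are small enough,

$$\lim_{\varepsilon\to0}\ \limsup_{h\to0}\ \max_{0\le l\le N}B(X^l,Y^l)=0. \tag{3.20}$$

Suppose first that $\beta'<\alpha$, and choose $k\in(\beta',\alpha)$. For small $\delta$, $U$ and $U'$, we have $X^l\le E^l$ and $Y^l\le F^l$. So (3.20) follows from (3.18) and (3.19).

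Otherwise, $\alpha'<\alpha\le\beta'<\beta$. Choose $k_1\in(\beta',\beta)$ and $k_2\in(\alpha',\alpha)$. Take $\delta$, $U$ and $U'$ so small that

* every $(a,b)\in U$ satisfies $k_2+2\delta<a<k_1$ and $b>k_1+2\delta$;
* every $(a,b)\in U'$ satisfies $a<k_2-2\delta$ and $k_2<b<k_1-2\delta$.

At the level $k=k_1$ we then have $\Delta X^j\le D_+^j$ and $Y^j\le F^j$. At the level $k=k_2$ we have $X^{j-1}\le E^{j-1}$ and $\Delta Y^j\le D_-^j$. Therefore,

$$B(X^l,Y^l)-B(X^0,Y^0)=\sum_{j=1}^l\big(B(\Delta X^j,Y^j)+B(X^{j-1},\Delta Y^j)\big)\le R_{k_1}+R_{k_2}.$$

Every point of $U'$ precedes every point of $U$, so $X^0Y^0=0$ by (2.4). This proves (3.20).

Let $X$ and $Y$ be the weak star limits of $X_h$ and $Y_h$. For fixed $\varepsilon$, the functions $\int_\Omega L(x,y)Y_h(y,t)\,dy$ are uniformly bounded and uniformly Lipschitz in $x$. By (3.9) and the Riesz–Kolmogorov criterion, they converge strongly in $L^1(Q)$. Hence $\int_0^TB(X_h,Y_h)\to\int_0^TB(X,Y)$. Letting $\varepsilon\to0$ and using (3.20), we find $\int_Q\zeta^2XY=0$ for every $\zeta$. That is,

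$$\int_U\chi\,d\mu_x\cdot\int_{U'}(1-\chi)\,d\mu_x=0\quad\text{a.e. in }Q. \tag{3.21}$$

Countably many products $U'\times U$ cover the set of all pairs $\rho'\prec\rho$. Fix $(x,t)$ at which (3.21) holds for all of them. Then the support of the measure $\chi(1-\chi)\mu_x$ contains no such pair. By (2.3), this support is $\mu_x$-null. So $\chi\in\{0,1\}$ almost everywhere, and $|\chi_h-\chi|=\chi_h+\chi-2\chi_h\chi$. We conclude that

$$\chi_h\to\chi\ \text{ in }L^1(d\mu_x\,dx\,dt),\qquad s_h\to s\ \text{ in }L^1(Q). \tag{3.22}$$

**Passage to the limit.** By (3.22), $A_h\to A(x,s)$ boundedly in measure. Hence $J_h\rightharpoonup J:=A(x,s)\nabla p$ in $L^2(Q)$, and (2.5) follows from (3.2).

It remains to verify the switching rule. We use (3.11) again, now taking for $z^j$ the mean of $w$ over $((j-1)h,jh)$. With $w=z_0$ for $t\le0$, the functions $Mz_h$ converge strongly in $L^2(0,T;\mathbf V)$ to $w^\eta(t):=\eta^{-1}\int_{t-\eta}^tw$. Moreover,

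$$\int_QJ_h\cdot\nabla(w_h-w)\ge a_0\int_Q|\nabla(p_h-p)|^2-o(1).$$

Thus

$$\limsup_{h\to0}\Big(a_0\int_Q|\nabla(p_h-p)|^2+\mathcal D_h(\eta)\Big)\le\int_QJ\cdot\nabla(w^\eta-w)+\|e_0\|_{L^1}+c\,\omega(\eta).$$

The left-hand side does not depend on $z_0$. Letting first $\eta\to0$ and then $\|e_0\|_{L^1}\to0$, we obtain

$$p_h\to p\ \text{ in }L^2(0,T;H^1(\Omega)^2),\qquad\lim_{\eta\to0}\ \limsup_{h\to0}\mathcal D_h(\eta)=0. \tag{3.23}$$

We may now assume that $u_h\to u$ and $\chi_h\to\chi$ almost everywhere. Then (3.3) gives (R1). By (3.7) and Fatou's lemma, $\liminf_h\kappa_h<\infty$ for a.e. $(x,\rho)$ with $\alpha<\beta$. For these relays, $\chi(x,\cdot,\rho)$ has a representative with finitely many jumps.

Fatou's lemma and (3.23) also provide a sequence $\eta\to0$ along which

$$\frac1\eta\int_{-\eta}^{T-\eta}d\big(u(x,t),\chi(x,t,\rho),\chi(x,t+\eta,\rho)\big)\,dt\to0\quad\text{for a.e. }(x,\rho).$$

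Suppose that $\chi(x,\cdot,\rho)$ jumps upward at $t_*\in[0,T)$. For small $\eta$ and a.a. $t\in(t_*-\eta,t_*)$, we have $\chi(t)=0$, $\chi(t+\eta)=1$ and $u(t)\le\beta$. Therefore

$$\frac1\eta\int_{t_*-\eta}^{t_*}\big(\beta-u(x,t)\big)\,dt\to0$$

with a nonnegative integrand, and so $\operatorname{ess\,lim\,sup}_{t\uparrow t_*}u=\beta$. At a downward jump, the same argument applies to $u-\alpha$. This proves (R2) and Theorem 2.2. ∎

## 4. Properties of the limit problem

We turn to Theorem 2.3. Its first two parts concern a single point $x$, which we omit from the notation.

**Proof of part 1.** Let $S$ consist of the finite essential suprema and infima of $u$ over intervals with rational endpoints, together with the values that $u$ takes on sets of positive measure. The set $S$ is countable. By (2.3), $\mu_x$-a.e. relay therefore satisfies $\alpha,\beta\notin S$. Consider such a relay.

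If $\alpha=\beta$, then (R1) determines the response almost everywhere. If $\alpha<\beta$ and two responses differ, there is a first time $t_*$ at which one of them jumps and the other does not. Suppose the jump is upward. The other response vanishes near $t_*$, so $u\le\beta$ a.e. near $t_*$. By (R2), $\beta$ is then the essential supremum of $u$ over every small interval around $t_*$, contradicting $\beta\notin S$. A downward jump leads to $\alpha\in S$ in the same way.

For a continuous input starting from $u_0$, the classical output of such a relay satisfies (R1) and (R2) on every interval $(0,T')$ with $T'<T$. By the preceding argument, it is the only possible response.

**Proof of part 2.** Let $v$ be the truncation of $u$, and let $t_*<T$. Suppose that

$$\operatorname*{ess\,lim\,inf}_{t\to t_*}v<a<b<\operatorname*{ess\,lim\,sup}_{t\to t_*}v.$$

Then $r_1<a<b<r_2$. By (R1), almost every relay with $a<\alpha<\beta<b$ takes both states in every neighborhood of $t_*$. It has finitely many jumps, so it jumps at $t_*$. By (R2), it lies on one of the two lines

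$$\beta=\operatorname*{ess\,lim\,sup}_{t\uparrow t_*}u,\qquad\alpha=\operatorname*{ess\,lim\,inf}_{t\uparrow t_*}u.$$

These lines are $\mu_x$-null, whereas the triangle $\{a<\alpha<\beta<b\}$ has positive measure. This is a contradiction. Hence $v$ has an essential limit at every $t_*<T$. These limits define a continuous function, which agrees with $v$ at its Lebesgue points.

**Proof of part 3.** We argue by induction in (3.1)–(3.2). Assume that $u_*\le u^{j-1}\le u^*$. By (3.3), a downward switch at step $j$ requires $u^j\le\alpha<u^{j-1}$. Thus $\Delta s^j\ge0$ on $\{u^j>u^*\}$. Testing (3.2) by $((u^j-u^*)^+,0)\in\mathbf V$, we get $\nabla(u^j-u^*)^+=0$, and so $u^j\le u^*$. In the same way, $\Delta s^j\le0$ on $\{u^j<u_*\}$, which gives $u^j\ge u_*$. Then $\chi^j=1$ for all relays with $\beta<u_*$. These bounds pass to the limit by (3.22) and (3.23). ∎
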